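\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\M}{\operatorname{Mx}}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}

\begin{document}

\title{\bf A Short Proof of the Quaternionic Cauchy Formula \\
for the Second Order Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine proved that the square of the Cauchy-Fueter kernel,
integrated over $U(2)$, represents the Maxwell operator.
We give a direct proof of this theorem.
After the cycle of integration is centered at the pole, the one-variable
Cauchy formula turns the integral into an average of second derivatives
over the three-sphere, and the fourth moments of the sphere identify this
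average with the Maxwell operator.
The argument needs no representation theory, no scalar reproducing formula
and no differentiation of kernels.
We then obtain the Minkowski form of the theorem by letting the radius of
the cycle tend to infinity.
\end{abstract}

\section{Introduction}

In the 1930s R.~Fueter \cite{F} extended Cauchy's integral formula to regular
functions of a quaternionic variable, with $(z-w)^{-1}$ replaced by the kernel
$$
k(Z-W) = \frac{(Z-W)^{-1}}{\det(Z-W)}.
$$
Some seventy years later I.~Frenkel and M.~Libine \cite{FL1} found what
happens to the formula
\begin{equation}  \label{Cauchy-intro}
f'(w) = \frac1{2\pi i} \oint \frac{f(z)\,dz}{(z-w)^2}
\end{equation}
when its kernel is replaced by the square of $k$.
Their answer, the central result of that paper (Theorem 77), is
\begin{equation}  \label{main-intro}
(\nabla F \nabla - \square F^+)(W) =
\frac{3i}{\pi^3} \int_{U(2)_R} k(Z-W) \cdot F(Z) \cdot k(Z-W) \,dZ^4.
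\end{equation}
Here $F$ is any polynomial on the complexified quaternions $\HC$ with values
in $\HC$, the cycle $U(2)_R$ is the unitary group dilated by $R>0$, and
$W$ is a real quaternion of length less than $R$.
The left hand side is denoted by $\M F(W)$, because $\M F=0$ is the system of
Maxwell equations for a gauge potential.
The formula and its scalar companion were developed further in \cite{FL2,FL3}.

The proof in \cite{FL1} has two stages. The first is the scalar reproducing
formula
\begin{equation}  \label{scalar-intro}
F(W) = \frac{i}{8\pi^3} \int_{U(2)_R} \frac{F(Z)}{\det(Z-W)^2} \,dZ^4.
\end{equation}
It is deduced from the conformal covariance of the integrand, an
irreducibility theorem of H.~P.~Jakobsen and M.~Vergne \cite{JV} and
Schur's Lemma. An expansion in matrix coefficients of $SU(2)$ is indicated
as an alternative.
In the second stage (Lemma 76 there) the operator $\M$ is applied to the
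kernel of (\ref{scalar-intro}), and a calculation with matrix entries
produces the kernel of (\ref{main-intro}).

The first stage can be carried out in other ways.
Formula (\ref{scalar-intro}) is a case of the Cauchy formula for matrix
domains due to S.~Bochner \cite{B} and L.~K.~Hua \cite{H}; for its form on the
Lie sphere $(S^1 \times S^3)/\pm1$ see \cite{M}.
The work closest to ours is that of B.~Bakalov and N.~M.~Nikolov
\cite[Section 3]{BN}.
Using the decomposition of polynomials into harmonics, they construct a
residue functional on formal series, prove that it is translation invariant,
and obtain a local formula for the residue and a formal version of
(\ref{scalar-intro}) in arbitrary dimension.
Any of these proofs of (\ref{scalar-intro}), followed by the second stage,
gives (\ref{main-intro}).

In this paper we bypass both stages and evaluate the right hand side of
(\ref{main-intro}) as it stands. We slide the cycle along a straight line until
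it is centered at $W$, and write $Z=W+\lambda X$ with $\lambda$ on a circle
and $X \in S^3$. The integral in $\lambda$ is an ordinary Cauchy integral,
and what remains is
$$
12 \int_{S^3} X^+ \cdot \frac{d^2}{d\lambda^2} F(W+\lambda X)
\Bigr|_{\lambda=0} \cdot X^+ \,d\sigma(X),
$$
where $\sigma$ is the invariant probability measure.
The variable $X$ occurs four times, so the average is a sum over the three
ways of pairing these occurrences. Two pairings together give
$\nabla F \nabla$, and the third gives $-\square F^+$.
Thus the Maxwell operator comes out of the calculation and need not be known
in advance. The same proof covers holomorphic $F$ and complex $W$.

The individual tools are standard. Sliding the cycle is the analytic form of
the translation invariance used in \cite{BN}, polar coordinates are the usual
ones on the Lie sphere, and the moments of a sphere are classical
(see \cite{Fo}). Our contribution is to apply them directly to the square of
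the Fueter kernel. Apart from Stokes' theorem and Cauchy's formula in one
variable, everything needed for (\ref{main-intro}) is proved below.

Section \ref{main-section} fixes the notation and contains the whole proof of
(\ref{main-intro}). In Section \ref{M-section}, which is not needed for that
proof, we deduce the version in which the integral is taken over the Minkowski
space (Theorem 81 in \cite{FL1}).

\section{The Second Order Pole and the Maxwell Operator}  \label{main-section}

\subsection{Complexified Quaternions}

We keep the normalizations of \cite{FL1}. The algebra $\HC$ consists of the
complex matrices
$$
Z = \sum_{a=0}^3 z^a e_a =
\begin{pmatrix} z^0-iz^3 & -iz^1-z^2 \\ -iz^1+z^2 & z^0+iz^3 \end{pmatrix}
= \begin{pmatrix} z_{11} & z_{12} \\ z_{21} & z_{22} \end{pmatrix},
$$
where $e_0=1$ and $e_1,e_2,e_3$ anticommute and have square $-1$.
Quaternionic conjugation $Z \mapsto Z^+$ is the complex linear map that fixes
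$e_0$ and changes the signs of $e_1,e_2,e_3$. We put
$$
N(Z) = ZZ^+ = \det Z, \qquad k(Z) = \frac{Z^{-1}}{N(Z)},
$$
$$
dZ^4 = dz_{11} \wedge dz_{12} \wedge dz_{21} \wedge dz_{22}
= 4\, dz^0 \wedge dz^1 \wedge dz^2 \wedge dz^3.
$$
We write $Z^*$ for the Hermitian adjoint and $\|Z\|$ for the {\em operator}
norm. The real quaternions $X=\sum x^ae_a$, $x^a \in \BB R$, form the
subalgebra $\BB H$. They satisfy $X^*=X^+$, so $\|X\|^2=N(X)$ and the unit
sphere $S^3 \subset \BB H$ is $SU(2)$.
The cycle $U(2)_R = \{ RU ;\: U \in U(2) \}$ is oriented by declaring the basis
$(-ie_0,e_1,e_2,e_3)$ of its tangent space at $Re_0$ to be positive.

For a holomorphic $\HC$-valued function $F$, with
$\partial_a = \partial/\partial z^a$, we set
$$
\nabla F \nabla = \sum_{a,b} e_a^+ (\partial_a \partial_b F) e_b^+, \qquad
\square F = \sum_a \partial_a^2 F, \qquad
\M F = \nabla F \nabla - \square F^+.
$$
Finally, $\partial_X = \sum x^a \partial_a$ is the derivative in a fixed
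direction $X$.

\subsection{Integration over $U(2)$ and $S^3$}

Let $dS$ be the Euclidean volume form on $S^3$, and let $d\sigma = dS/2\pi^2$.
Integrals denoted by $\oint$ are taken counterclockwise.

\begin{lem}  \label{polar}
If $g$ is continuous on $U(2)_r$, then
$$
\frac{i}{8\pi^3} \int_{U(2)_r} g(Z) \,dZ^4 =
\int_{S^3} \biggl( \frac1{2\pi i} \oint_{|\lambda|=r}
g(\lambda X) \,\lambda^3 \,d\lambda \biggr) d\sigma(X).
$$
\end{lem}

\pf
The map $(\lambda,X) \mapsto \lambda X$ is a double covering
$\{|\lambda|=r\} \times S^3 \to U(2)_r$, its two sheets corresponding to the
roots of $\lambda^2=N(Z)$.
Since $dz^a = x^a d\lambda + \lambda \,dx^a$, the form $dZ^4$ pulls back to
$4\lambda^3 d\lambda \wedge dS$, just as for real polar coordinates.
At $(r,e_0)$ the counterclockwise direction goes to $+ie_0$, so the covering
reverses orientation. The resulting constant is
$\frac{i}{8\pi^3} \cdot (-\frac12) \cdot 4 \cdot 2\pi^2 = \frac1{2\pi i}$.
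\qed

\begin{lem}  \label{average}
If $F$ is an $\HC$-valued function holomorphic near $W$, then
$$
12 \int_{S^3} X^+ \cdot (\partial_X^2 F)(W) \cdot X^+ \,d\sigma(X) = \M F(W).
$$
\end{lem}

\pf
Let $p$ and $q$ be the averages of $(x^0)^4$ and $(x^0x^1)^2$ over $S^3$.
Monomials that are odd in some variable have average zero.
The rotation taking $x^0$ to $(x^0+x^1)/\sqrt2$ gives $p=(2p+6q)/4$, so $p=3q$.
Averaging $N(X)^2=1$ gives $4p+12q=1$. Hence $q=1/24$ and
$$
\int_{S^3} x^a x^b x^c x^d \,d\sigma =
\frac{\delta_{ab}\delta_{cd} + \delta_{ac}\delta_{bd}
+ \delta_{ad}\delta_{bc}}{24}.
$$
Multiply by $12\, e_a^+ (\partial_b \partial_c F)(W)\, e_d^+$ and sum over all
four indices. The left hand side of the lemma is then the value at $W$ of
$$
\tfrac12 \nabla F \nabla + \tfrac12 \nabla F \nabla
+ \tfrac12 \sum_a e_a^+ (\square F) e_a^+.
$$
The last term is $-\square F^+$, because $\sum_a e_a^+ A e_a^+ = -2A^+$ for all
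$A \in \HC$. Indeed, this sum is $1-3=-2$ for $A=e_0$, and it is
$A-A+A+A=2A$ for $A=e_1,e_2,e_3$.
\qed

\subsection{Cauchy Formula for the Second Order Pole}

\begin{thm}  \label{main}
Let $R>0$, and let $F$ be an $\HC$-valued function holomorphic in a
neighborhood of $\{ Z \in \HC ;\: \|Z\| \le R \}$.
Then, for all $W \in \HC$ with $\|W\|<R$,
$$
\M F(W) = \frac{3i}{\pi^3} \int_{U(2)_R}
k(Z-W) \cdot F(Z) \cdot k(Z-W) \,dZ^4.
$$
In particular, this holds for every polynomial $F$, every $R>0$ and every
$W \in \BB H$ with $N(W)<R^2$.
\end{thm}

\pf
Put $r=R-\|W\|$ and deform $U(2)_R$ into $W+U(2)_r$ by
$$
Z_t = tW + (R-t\|W\|)\,U, \qquad U \in U(2), \quad 0 \le t \le 1.
$$
We have $\|Z_t\| \le R$. Moreover,
$Z_t-W = (R-t\|W\|)U-(1-t)W$ is invertible, since $U$ is unitary and
$R-t\|W\| > (1-t)\|W\|$.
So the deformation stays in the region where the integrand is holomorphic.
A holomorphic $4$-form in four variables is closed, and by Stokes' theorem we
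may integrate over $W+U(2)_r$ instead.

Now apply Lemma \ref{polar}. As $k(\lambda X) = \lambda^{-3} X^+$ for
$X \in S^3$, the right hand side of the theorem equals
$$
24 \int_{S^3} X^+ \biggl( \frac1{2\pi i} \oint_{|\lambda|=r}
\frac{F(W+\lambda X)}{\lambda^3} \,d\lambda \biggr) X^+ \,d\sigma(X).
$$
The disc $\{W+\lambda X ;\: |\lambda| \le r\}$ lies in the ball $\|Z\| \le R$,
so by Cauchy's formula the expression in parentheses is
$\frac12 (\partial_X^2F)(W)$. By Lemma \ref{average} the result is $\M F(W)$.
\qed

\begin{rem}
{\rm
The kernel $N(Z-W)^{-2}$ can be treated by the same deformation.
The inner integral is then
$\frac1{2\pi i} \oint F(W+\lambda X) \,d\lambda/\lambda = F(W)$, which proves
the scalar formula (\ref{scalar-intro}) (Theorem 70 in \cite{FL1}) under the
hypotheses of Theorem \ref{main}.
}
\end{rem}

\section{The Second Order Pole in the Minkowski Space}  \label{M-section}

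The Minkowski space and the two tube domains of \cite{FL1} are
$$
\BB M = \{ Y \in \HC ;\: Y^*=-Y \}, \qquad
\BB T^{\pm} = \{ Z \in \HC ;\: \pm(Z+Z^*) \text{ is negative definite} \},
$$
with $\BB M$ oriented by $(-ie_0,e_1,e_2,e_3)$.
We exhaust $\BB T^+$ by balls and apply Theorem \ref{main} to each of them.

\begin{thm}  \label{main-M}
Fix one of the two signs. Let $F$ be an $\HC$-valued function which is
holomorphic on $\BB T^{\pm}$ and continuous on $\BB T^{\pm} \cup \BB M$, and
suppose that $N(Z \mp 1)^2 F(Z)$ is bounded on $\BB T^{\pm}$.
Then, for all $W \in \BB T^{\pm}$,
$$
\M F(W) = \frac{3i}{\pi^3} \int_{\BB M}
k(Y-W) \cdot F(Y) \cdot k(Y-W) \,dY^4,
$$
and the integral converges absolutely.
\end{thm}

\pf
The map $Z \mapsto -Z$ interchanges the two tubes and preserves $dZ^4$ and
the orientation of $\BB M$. Since $k$ is odd and $\M$ is homogeneous of order
two, it suffices to treat $\BB T^+$.

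For $0<\epsilon<1$ let $c=(\epsilon^{-1}+\epsilon)/2$ and
$R=(\epsilon^{-1}-\epsilon)/2$. As $c^2-R^2=1$, the ball
$$
B_{\epsilon} = \{ Z ;\: \|Z+c\| \le R \}
= \{ Z ;\: 1+Z^*Z+c(Z+Z^*) \le 0 \}
$$
lies in $\BB T^+$. It contains any given compact subset of $\BB T^+$ once
$\epsilon$ is small. Taking this subset to be a closed ball of radius
$\delta>0$ about $W$, we get $\|W+c\| \le R-\delta$ for all small $\epsilon$.
Thus Theorem \ref{main} applies, after a translation, to the cycle
$C_{\epsilon}=-c+U(2)_R$, and $\|(Z-W)^{-1}\| \le 1/\delta$ on this cycle.

Write the integrand as $H(Z)\,dZ^4/N(Z-1)^4$, where
$$
H(Z) = K(Z) \cdot N(Z-1)^2F(Z) \cdot K(Z),
$$
$$
K(Z) = N(Z-1)\,k(Z-W) = N\bigl( 1+(W-1)(Z-W)^{-1} \bigr) \cdot (Z-W)^{-1}.
$$
Then $H$ is bounded on $C_{\epsilon}$, uniformly for small $\epsilon$.
Up to a set of measure zero, $C_{\epsilon}$ is parametrized by the Cayley map
$$
Z = Z_{\epsilon}(Y) = -c+R(1+\epsilon Y)(1-\epsilon Y)^{-1}
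= (Y-\epsilon)(1-\epsilon Y)^{-1}, \qquad Y \in \BB M.
$$
It satisfies
$$
dZ = (1-\epsilon^2)(1-\epsilon Y)^{-1} \,dY\, (1-\epsilon Y)^{-1}, \qquad
Z-1 = (1+\epsilon)(Y-1)(1-\epsilon Y)^{-1}.
$$
Setting $Y=0$ in the first identity shows that the orientations agree.
The linear map $T \mapsto ATA$ of $\HC$ has determinant $N(A)^4$, so the powers
of $N(1-\epsilon Y)$ cancel in $dZ^4/N(Z-1)^4$, and Theorem \ref{main} becomes
$$
\M F(W) = \frac{3i}{\pi^3} \biggl( \frac{1-\epsilon}{1+\epsilon} \biggr)^4
\int_{\BB M} H\bigl( Z_{\epsilon}(Y) \bigr) \,\frac{dY^4}{N(Y-1)^4}.
$$

The function $|N(Y-1)|^{-4}$ is integrable on $\BB M$. To see this, note that
$Y=-iy^0+y^1e_1+y^2e_2+y^3e_3$ has eigenvalues $-is$ and $-it$, where
$s,t = y^0 \pm \bigl( (y^1)^2+(y^2)^2+(y^3)^2 \bigr)^{1/2}$.
In spherical coordinates for $(y^1,y^2,y^3)$ the integral is a constant
multiple of
$$
\iint_{s>t} \frac{(s-t)^2 \,ds\,dt}{(1+s^2)^2(1+t^2)^2} < \infty.
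$$
As $\epsilon \to 0$ we have $Z_{\epsilon}(Y) \to Y$ from within $\BB T^+$, and
$Y-W$ is invertible because its Hermitian part is positive definite.
Hence $H(Z_{\epsilon}(Y)) \to H(Y)$, and dominated convergence completes the
proof.
\qed

\begin{rem}
{\rm
The hypotheses hold for all the functions allowed in Theorem 81 of \cite{FL1}.
The variable $V=(Z \pm 1)(Z \mp 1)^{-1}$ identifies $\BB T^{\pm}$ with the ball
$\|V\|<1$ and maps $\BB M$ into $U(2)$.
By the definition of the function spaces used there, $N(Z \mp 1)^2F(Z)$
is holomorphic in $V$ on this ball and extends holomorphically to a
neighborhood of $U(2)$. This gives continuity up to $\BB M$.
It also gives boundedness: by the singular value decomposition and the maximum
principle for the bidisc, the maximum of the norm over $\|V\| \le \rho$ is
attained on $U(2)_{\rho}$, and we can let $\rho \to 1$.
}
\end{rem}

\begin{thebibliography}{FL3}

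\bibitem[BN]{BN} B.~Bakalov, N.~M.~Nikolov,
{\em Jacobi identity for vertex algebras in higher dimensions},
J. Math. Phys. {\bf 47} (2006), 053505; arXiv:math-ph/0601012.

\bibitem[B]{B} S.~Bochner,
{\em Group invariance of Cauchy's formula in several variables},
Ann. of Math. {\bf 45} (1944), 686--707.

\bibitem[Fo]{Fo} G.~B.~Folland,
{\em How to integrate a polynomial over a sphere},
Amer. Math. Monthly {\bf 108} (2001), 446--448.

\bibitem[FL1]{FL1} I.~Frenkel, M.~Libine,
{\em Quaternionic analysis, representation theory and physics},
Adv. Math. {\bf 218} (2008), 1806--1877; arXiv:0711.2699.

\bibitem[FL2]{FL2} I.~Frenkel, M.~Libine,
{\em Anti de Sitter deformation of quaternionic analysis and the second order
pole}, arXiv:1404.7098.

\bibitem[FL3]{FL3} I.~Frenkel, M.~Libine,
{\em Quaternionic analysis, representation theory and physics II},
arXiv:1907.01594.

\bibitem[F]{F} R.~Fueter,
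{\em Die Funktionentheorie der Differentialgleichungen $\Delta u=0$ und
$\Delta\Delta u=0$ mit vier reellen Variablen},
Comment. Math. Helv. {\bf 7} (1935), 307--330.

\bibitem[H]{H} L.~K.~Hua,
{\em Harmonic Analysis of Functions of Several Complex Variables in the
Classical Domains}, Amer. Math. Soc., Providence, RI, 1963.

\bibitem[JV]{JV} H.~P.~Jakobsen, M.~Vergne,
{\em Restrictions and expansions of holomorphic representations},
J. Funct. Anal. {\bf 34} (1979), 29--53.

\bibitem[M]{M} M.~Morimoto,
{\em Analytic functionals on the Lie sphere},
Tokyo J. Math. {\bf 3} (1980), 1--35.

\end{thebibliography}

\end{document}
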